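\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\var{{\rm var}}
\def\cov{{\rm cov}}
\def\convD{\stackrel{{\rm D}}{\longrightarrow}}
\def\convp{\stackrel{{\rm p}}{\longrightarrow}}
\def\maj{\mathcal{G}^{n,h}}
\numberwithin{equation}{section}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{A short proof of the central limit theorem for household epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a stochastic epidemic among a large number of households, in which the numbers $(X_G,X_L)$ of global and local contacts made by an infective have an arbitrary joint distribution. Ball, Britton and Neal found the limiting probability of a major outbreak and proved that the size of such an outbreak is asymptotically normal. We give a short, elementary proof of their theorem, including the formula for the variance. The epidemic ends when the difference of two increasing processes first reaches a fixed level, and monotonicity allows this time to be handled by Chebyshev's inequality. No functional limit theorem, bounding branching process or bounding epidemic is needed. The proof requires only that $X_G$ has finite variance.
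\end{abstract}

\section{Introduction}

An epidemic started by a few infectives in a large population either dies out quickly or infects a nearly deterministic fraction of the population, and in the second case the fluctuations of its final size are typically Gaussian. For homogeneously mixing populations, results of this kind were obtained by Scalia-Tomba \cite{ST85} and Martin-L\"of \cite{ML86}, among others. Ball {\it et al.}\ \cite{BMST} treated populations divided into households, assuming that infectives make contacts at the points of Poisson processes. Ball, Britton and Neal \cite{BBN} removed that assumption, allowing any joint distribution for the numbers $(X_G,X_L)$ of global and local contacts made by an infective. Their main limit theorem (\cite{BBN}, Theorem 2.1) is the subject of the present paper.

The usual route to such theorems is the embedding method of \cite{ST85}, which is related to the construction of Sellke \cite{Sellke83}. The end of the epidemic is written as a crossing time for a sum of independent processes, and a functional central limit theorem is proved for that sum; see Ball {\it et al.}\ \cite{BST24} for a recent example. The proof in \cite{BBN}, which is the only one we know for general $(X_G,X_L)$, takes this route. It uses a random time change, uniform strong laws, a lower bounding branching process to rule out outbreaks of intermediate size, two restarted bounding epidemics to deal with the conditioning on a major outbreak, and a trivariate functional limit theorem obtained from bracketing entropy estimates. Short proofs exist for the related problem of the giant component of a random graph: Bollob\'as and Riordan \cite{BR12} use a martingale central limit theorem, and Clancy \cite{Clancy25}, following Corujo {\it et al.}\ \cite{CLL24}, uses Donsker's theorem. Those papers do not cover the household model.

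We retain from \cite{BBN} the Poisson processes attached to individuals, the three household processes $R$, $G$ and $Y$ built from them, and the linear combination of these that determines the limiting variance. All five of the tools just listed are dispensed with, owing to three observations.
\begin{enumerate}
\item When households are listed in the order in which they are first contacted, the occurrence of a major outbreak is decided, with high probability, by the first few of them. These contribute negligibly to a normalised sum over all households, so the conditioning is harmless.
\item As $G$ and $Y$ are increasing, the epidemic can end in a time interval $[s,t]$ only if $G$ at time $s$ does not exceed $Y$ at time $t$. Chebyshev's inequality and two geometric series then both exclude intermediate outbreaks and locate the end of a major outbreak on the scale of the central limit theorem.
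\item On that scale $R$, $G$ and $Y$ are asymptotically linear. This needs checking only at fixed times, again because the processes are increasing.
\end{enumerate}
The underlying devices have been used elsewhere. Discarding the first terms of a sum to gain asymptotic independence goes back to R\'enyi \cite{Renyi58}, and the birthday problem coupling to a branching process is standard (Ball and Donnelly \cite{BD95}). Janson {\it et al.}\ \cite{JLTV12}, Section 10, apply Chebyshev's inequality along a geometric sequence of times in bootstrap percolation. The third step is in the spirit of the treatment of sample quantiles by Ghosh \cite{Ghosh71}. Our contribution is to show that together they yield the whole theorem. No result from these papers or from \cite{BBN} is assumed. We rely on the classical central limit theorem and on the fact that the extinction probability of a Galton--Watson process is the smallest fixed point in $[0,1]$ of its offspring probability generating function (pgf).

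Section \ref{sec:main} defines the model and states the theorem, Section \ref{sec:clt} contains the proof, and Section \ref{sec:disc} comments on the scope of the argument.

\section{Model and main result}\label{sec:main}

\subsection{The general household epidemic model}

There are $n$ households, each with $h\ge2$ members, and $N=nh$ individuals in all. Limits are taken as $n\to\infty$ with $h$ fixed. Individuals $v$ carry independent copies $(X_{G,v},X_{L,v})$ of a $\mathbb{Z}_+^2$-valued random vector $(X_G,X_L)$. If infected, $v$ makes $X_{G,v}$ global contacts, with targets uniform on the whole population, and $X_{L,v}$ local contacts, with targets uniform on its $h-1$ housemates. All targets are chosen independently. A contact infects its target if the target is still susceptible, and otherwise does nothing. The initial infectives are $m\ge1$ distinct individuals chosen uniformly at random, where $m$ does not depend on $n$ once $n$ is large.

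Thus an individual is ultimately infected if and only if it can be reached from an initial infective by a chain of contacts, and the order in which contacts are made is irrelevant. Write $Z_{n,h}$ for the number of such individuals, $\bar Z_{n,h}=Z_{n,h}/N$ for their proportion, and $V_{n,h}$ for the number of households that contain one. Fix integers $k_n$ with $k_n\to\infty$ and $k_n/\sqrt n\to0$, for instance $k_n=\lfloor\log n\rfloor$. A \emph{major outbreak} is the event $\maj=\{V_{n,h}\ge k_n\}$.

\subsection{Main result}\label{sec:result}

The limits are expressed in terms of a single household. Let $\mu_G=\E[X_G]$ and $\sigma_G^2=\var(X_G)$. Infect one member and let infection spread by local contacts only. Denote by $C$ the total number of global contacts made by those infected, by $f_C$ its pgf, and put $R_\ast=\E[C]$.

The \emph{susceptibility set} $\mathcal S_v$ consists of $v$ and those housemates from whom a chain of local contacts leads to $v$. Let $S$ be distributed as $|\mathcal S_v|$, with pgf $f_S$. The set $\mathcal S_v$ is determined by the contacts of individuals other than $v$, so it is independent of $X_{G,v}$. For a fixed member $u$, symmetry therefore gives
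\[
R_\ast=\mu_G\sum_v\P(u\in\mathcal S_v)=\mu_G\sum_v\P(v\in\mathcal S_u)=\mu_G\E[S].
\]

Next, infect each member independently with probability $1-\re^{-t}$ and again let infection spread locally. Denote by $R(t)$ the number infected and by $G(t)$ the number of global contacts they make. Then $\E[R(t)]=h\nu_R(t)$ and $\E[G(t)]=h\nu_G(t)$, where
\[
\nu_R(t)=1-f_S(\re^{-t})=1-\E[\re^{-St}],\qquad \nu_G(t)=\mu_G\nu_R(t).
\]
The function $\nu_G$ is bounded, increasing and strictly concave, with $\nu_G(0)=0$ and $\nu_G'(0)=R_\ast$. If $R_\ast>1$, it therefore has a unique fixed point $\tau>0$, and $\nu_G'(\tau)<1$. Put
\begin{equation}\label{eq:zb}
z=\nu_R(\tau)=\frac{\tau}{\mu_G},\qquad b=\frac{\nu_R'(\tau)}{1-\mu_G\nu_R'(\tau)}>0,
\end{equation}
so that $z$ is the unique root in $(0,1]$ of $z=1-f_S(\re^{-\mu_Gz})$. Finally, put
\begin{align}\label{eq:sigma}
\sigma^2&=\frac1h\Big[(1+b\mu_G)^2\var(R(\tau))+b^2hz(\sigma_G^2-\mu_G)\\
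&\qquad+2b(1+b\mu_G)\big\{\cov(R(\tau),G(\tau))-\mu_G\var(R(\tau))\big\}\Big].\nonumber
\end{align}

\begin{theorem}\label{thm:clt}
Assume that $R_\ast>1$ and $\E[X_G^2]<\infty$, and let $\rho$ be the unique root in $[0,1)$ of $\rho=f_C(\rho)$. Then $\P(\maj)\to1-\rho^m$ and $\bar Z_{n,h}\convD Z$, where
\[
\P(Z=0)=\rho^m,\qquad\P(Z=z)=1-\rho^m.
\]
Moreover, $0<\sigma^2<\infty$ and
\begin{equation}\label{eq:clt}
\sqrt{nh}\,(\bar Z_{n,h}-z)\,\Big|\,\maj\convD{\rm N}(0,\sigma^2)\qquad\mbox{as }n\to\infty.
\end{equation}
\end{theorem}

This is Theorem 2.1 of \cite{BBN}, except that there $\E[X_G^{2+a}]<\infty$ is assumed for some $a>0$. As noted in \cite{BBN}, the conclusions remain true when contacts are sampled without replacement. We cover that case in Section \ref{sec:without}.

\section{Central limit theorem proof}\label{sec:clt}

\subsection{Introduction}

In Section \ref{sec:embed} we express the final size through a first passage time $T$ and introduce a normalised sum $W_n$ of i.i.d.\ random variables. Section \ref{sec:BP} shows that $W_n$ is asymptotically independent of $\maj$, and Section \ref{sec:lln} that in a major outbreak $T-\tau$ is of order $N^{-1/2}$. In Section \ref{sec:proof} we conclude that in a major outbreak $\sqrt N(\bar Z_{n,h}-z)$ differs negligibly from $W_n$. The variance of $W_n$ is computed in Section \ref{sec:var}.

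\subsection{Embedding}\label{sec:embed}

Draw in advance, for every individual $v$, its \emph{mark}, consisting of $X_{G,v}$ and the set of housemates it would contact. Independently of the marks, let individuals be \emph{hit} at the points of independent Poisson processes of rate 1. Say that $v$ is \emph{reached} by time $t$ if some member of $\mathcal S_v$ is hit in $[0,t]$. For household $i$, let $R_i(t)$ be the number of members reached by time $t$, let $G_i(t)$ be the sum of $X_{G,v}$ over those members, and let $Y_i(t)$ be the number of hits on the household in $[0,t]$. These processes are nondecreasing, the triples $(R_i,G_i,Y_i)$ are i.i.d., and $(R_i(t),G_i(t))$ is distributed as $(R(t),G(t))$.

For $J=R,G,Y$, write $J_\bullet=\sum_{i=1}^nJ_i$. With $\nu_Y(t)=t$ and $K=h^2(1+\E[X_G^2])$,
\begin{equation}\label{eq:moments}
\E[J_\bullet(t)]=N\nu_J(t),\qquad\var\big(J_\bullet(t)-J_\bullet(s)\big)\le KN(t-s)\qquad(0\le s\le t).
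\end{equation}
Indeed, $G_i(t)-G_i(s)$ is at most the sum of $X_{G,v}$ over the household, and it vanishes unless the household is hit in $(s,t]$. That event is independent of the marks and has probability at most $h(t-s)$, so $\E[(G_i(t)-G_i(s))^2]\le h^3\E[X_G^2](t-s)$. The same holds for $R$ with $X_G$ replaced by 1, while $Y_\bullet$ is a Poisson process of rate $N$.

The individuals hit successively are independent, uniform on the population and independent of the marks, so they can serve as the targets of global contacts. Keep a queue of pending global contacts, which initially holds $m$ contacts from outside. At each hit, remove the first contact from the queue and direct it at the individual hit, run any resulting local epidemic to completion, and append the global contacts of everyone newly infected. Stop at the time $T$ when the queue empties; $T$ is finite as there are only finitely many contacts.

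This constructs the epidemic whose initial infectives are the targets of the first $m$ hits. Conditional on these being distinct, which has probability at least $1-m^2/N$, it is the epidemic of Section \ref{sec:main}. Hence it suffices to prove Theorem \ref{thm:clt} for the epidemic just constructed.

At time $t\le T$ the infected individuals are precisely those reached, and the queue has length $m+G_\bullet(t)-Y_\bullet(t)$. Consequently,
\begin{equation}\label{eq:T}
Z_{n,h}=R_\bullet(T),\qquad Y_\bullet(T)-G_\bullet(T)=m,\qquad Y_\bullet(t)-G_\bullet(t)<m\quad(t<T).
\end{equation}

Let
\[
\xi_i=R_i(\tau)-hz+b[G_i(\tau)-Y_i(\tau)],\qquad W_n=\frac1{\sqrt N}\sum_{i=1}^n\xi_i.
\]
The $\xi_i$ are i.i.d.\ with mean zero and finite variance, and we check in Section \ref{sec:var} that $\var(\xi_1)=h\sigma^2>0$. By the classical central limit theorem, $W_n\convD{\rm N}(0,\sigma^2)$.

\subsection{Branching process approximation}\label{sec:BP}

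\begin{lem}\label{lem:BP}
As $n\to\infty$, $\P(\maj)\to1-\rho^m$ and $W_n\,|\,\maj\convD{\rm N}(0,\sigma^2)$.
\end{lem}

\begin{proof}
Let $\theta_i$ be the time of the first hit on household $i$. Let $H_i$ record the marks of that household and all its hits, with times measured from $\theta_i$. By the lack-of-memory property, $H_i$ is independent of $\theta_i$. So if we relabel the households to make $\theta_1<\dots<\theta_n$, which does not change $W_n$, then $H_1,\dots,H_n$ are still i.i.d.\ and independent of $(\theta_1,\dots,\theta_n)$.

Let $C_i=G_i(\theta_i)$, which is a function of $H_i$ and is distributed as $C$, and put
\[
Q_j=m+\sum_{i=1}^j(C_i-1),\qquad A_n=\{Q_j>0\mbox{ for all }j<k_n\}.
\]
This random walk counts the unexplored individuals when a Galton--Watson process with $m$ ancestors and offspring distributed as $C$ is explored one individual at a time. Hence $\P(A_n)$ tends to the survival probability $1-\rho^m>0$. With probability at least $1-k_n^2/n$, the first $k_n$ hits fall in distinct households. In that case, for $j\le k_n$, the $j$th step of the epidemic, if it takes place, infects a new household and leaves a queue of length $Q_j$. So $\maj$ then occurs if and only if $A_n$ does, and it is enough to prove that $W_n\,|\,A_n\convD{\rm N}(0,\sigma^2)$.

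Let $W_n'=N^{-1/2}\sum_{i>k_n}\xi_i$. As $\xi_i$ is a function of $(\theta_i,H_i)$ and $A_n$ is determined by $H_1,\dots,H_{k_n}$, the variable $W_n'$ is independent of $A_n$. Also,
\[
|\xi_i|\le h+b\,G_i(\infty)+b\,Y_i(\theta_i+\tau),
\]
and this bound is a function of $H_i$ alone, with mean $h+bh\mu_G+b(1+h\tau)$. Thus $\E|W_n-W_n'|=O(k_n/\sqrt n)\to0$. It follows that $W_n'$, hence $W_n'\,|\,A_n$, and hence $W_n\,|\,A_n$, converges in distribution to ${\rm N}(0,\sigma^2)$.
\end{proof}

\subsection{Law of large numbers with a rate}\label{sec:lln}

\begin{lem}\label{lem:T}
Conditional on $\maj$, the sequence $\sqrt N(T-\tau)$ is bounded in probability.
\end{lem}

\begin{proof}
The function $d(t)=\nu_G(t)-t$ is strictly concave and vanishes at $0$ and $\tau$. Choose $c\in(0,1)$ with $d(\tau/2)\ge c\tau$. By concavity,
\begin{equation}\label{eq:drift}
d(t)\ge2c\min(t,\tau-t)\quad(0\le t\le\tau),\qquad d(t)\le-2c(t-\tau)\quad(t\ge\tau).
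\end{equation}
Let $0<s<\tau$ and $w=c\min(s,\tau-s)$. If $s\le T\le s+w$, then monotonicity and \eqref{eq:T} give
\[
G_\bullet(s)\le G_\bullet(T)\le Y_\bullet(T)\le Y_\bullet(s+w).
\]
But $G_\bullet(s)-Y_\bullet(s+w)$ has mean $N(d(s)-w)\ge Nw$, and by \eqref{eq:moments} its variance is at most $2KNs+2KN(s+w)\le6KNs$. By Chebyshev's inequality,
\begin{equation}\label{eq:block}
\P(s\le T\le s+w)\le\frac{6Ks}{Nw^2}.
\end{equation}

Fix $x>0$, put $\epsilon=k_n/(2N)$ and $\delta=x/\sqrt N$, and let $n$ be so large that $\epsilon,\delta<\tau/2$ and $m\le cN\delta$. We consider four ranges for $T$. The implied constants depend on neither $n$ nor $x$.
\begin{itemize}
\item[(i)] A major outbreak uses at least $k_n$ hits, and $Y_\bullet(\epsilon)\sim{\rm Po}(k_n/2)$. Hence $\P(\maj,\,T<\epsilon)\le\P(Y_\bullet(\epsilon)\ge k_n)\le2/k_n$.
\item[(ii)] Cover $[\epsilon,\tau/2]$ by the intervals $[s,(1+c)s]$ with $s=(1+c)^j\epsilon\le\tau/2$, $j\ge0$. For each, the bound \eqref{eq:block} is $O(1/(Ns))$. Summing the geometric series gives $\P(\epsilon\le T\le\tau/2)=O(1/(N\epsilon))=O(1/k_n)$.
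\item[(iii)] Cover $[\tau/2,\tau-\delta]$ by the intervals $[\tau-u,\tau-(1-c)u]$ with $u=(1-c)^j\tau/2\ge\delta$, $j\ge0$. For each, the bound \eqref{eq:block} is $O(1/(Nu^2))$. Summing gives $\P(\tau/2\le T\le\tau-\delta)=O(1/(N\delta^2))=O(1/x^2)$.
\item[(iv)] If $T>\tau+\delta$, then $Y_\bullet(\tau+\delta)-G_\bullet(\tau+\delta)<m\le cN\delta$. This difference has mean at least $2cN\delta$, by \eqref{eq:drift}, and variance $O(N)$. Hence $\P(T>\tau+\delta)=O(1/(N\delta^2))=O(1/x^2)$.
\end{itemize}
Therefore $\limsup_n\P(\maj,\,\sqrt N|T-\tau|>x)=O(1/x^2)$. The lemma follows, as $\P(\maj)$ has a positive limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}\label{sec:proof}

For $J=R,G,Y$ and $x\ge-\tau\sqrt N$, let
\[
\Delta_J(x)=\frac{J_\bullet(\tau+x/\sqrt N)-J_\bullet(\tau)}{\sqrt N}.
\]
For fixed $x$, \eqref{eq:moments} shows that the mean of $\Delta_J(x)$ tends to $x\nu_J'(\tau)$ and that its variance is at most $K|x|/\sqrt N$. So $\Delta_J(x)\convp x\nu_J'(\tau)$. The convergence is uniform on bounded intervals, because the limit is continuous and $\Delta_J$, being nondecreasing, lies between its values at adjacent points of any finite grid. It also holds conditional on $\maj$, since $\P(\maj)$ has a positive limit. By Lemma \ref{lem:T} we may thus substitute $x_n=\sqrt N(T-\tau)$, and obtain that, conditional on $\maj$,
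\[
\Delta_J(x_n)-x_n\nu_J'(\tau)\convp0\qquad(J=R,G,Y).
\]
Now \eqref{eq:T} gives the identity
\begin{equation}\label{eq:identity}
\sqrt N(\bar Z_{n,h}-z)-W_n=\Delta_R(x_n)+b[\Delta_G(x_n)-\Delta_Y(x_n)]+\frac{bm}{\sqrt N},
\end{equation}
and $\nu_R'(\tau)+b[\nu_G'(\tau)-1]=0$ by \eqref{eq:zb}. Hence, conditional on $\maj$, the right-hand side of \eqref{eq:identity} tends to zero in probability, and \eqref{eq:clt} follows from Lemma \ref{lem:BP}.

In particular, $\bar Z_{n,h}\convp z$ conditional on $\maj$. Outside $\maj$ we have $\bar Z_{n,h}\le k_n/n\to0$. Since $\P(\maj)\to1-\rho^m$, this proves that $\bar Z_{n,h}\convD Z$. \qed

\subsection{Variance calculations}\label{sec:var}

We verify that $\var(\xi_1)=h\sigma^2>0$, as claimed in Section \ref{sec:embed}. Write $R,G,Y$ for $R_1(\tau),G_1(\tau),Y_1(\tau)$, and put $M=G-\mu_GR$ and $\beta=1+b\mu_G$. Then
\[
\xi_1+hz=\beta R+bM-bY,\qquad\beta\nu_R'(\tau)=b,\qquad\var(Y)=h\tau.
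\]

Given the hits, list the members hit by time $\tau$. Examine the marks of listed members one at a time, adding any newly contacted housemates to the list. Whether there is a $k$th member $v_k$ on the list, and who it is, is known before the mark of $v_k$ is examined. So $M=\sum_{k=1}^h(X_{G,v_k}-\mu_G)1_{\{R\ge k\}}$ is, given the hits, a sum of martingale differences with conditional variances $\sigma_G^21_{\{R\ge k\}}$. As in Wald's identities, it follows that
\[
\cov(M,Y)=0,\qquad\var(M)=\sigma_G^2\E[R]=hz\sigma_G^2.
\]
Given the marks, a member $v$ is not reached by time $\tau$ with probability $\re^{-|\mathcal S_v|\tau}$, and conditioning on this event lowers the mean of $Y$ by $|\mathcal S_v|\tau$. Summing over $v$,
\[
\cov(R,Y)=-\cov(h-R,Y)=h\tau\E[S\re^{-S\tau}]=h\tau\nu_R'(\tau).
\]
Therefore
\[
\var(\xi_1)=\beta^2\var(R)+b^2hz\sigma_G^2+b^2h\tau+2b\beta\,\cov(R,M)-2b^2h\tau.
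\]
This is $h\sigma^2$, because $\tau=\mu_Gz$ and $\cov(R,M)=\cov(R,G)-\mu_G\var(R)$. Finally, $\xi_1\le h+bG_1(\infty)-bY$, where $Y$ is Poisson and independent of $G_1(\infty)$. So $\xi_1$ is unbounded below, and $\sigma^2>0$.

\subsection{Contacts sampled without replacement}\label{sec:without}

Concerning local contacts, we used only that marks are independent and that their joint law is symmetric in the members of a household. The proof therefore applies unchanged to local contacts sampled without replacement, with $C$, $S$, $R(t)$ and $G(t)$ defined accordingly.

Suppose that the global contacts of $v$ must go to distinct individuals other than $v$. We may ignore the event that $X_{G,v}>N/2$ for some $v$, which has probability at most $4\E[X_G^2]/N$. In the construction of Section \ref{sec:embed}, reject a hit if it offers a forbidden target, and leave the contact at the head of the queue. A forbidden target is already infected, so \eqref{eq:T} holds with $m$ replaced by $m+D$, where $D$ is the total number of rejections. Given the marks and the past, an attempt by $v$ is rejected with probability at most $X_{G,v}/N\le1/2$. Hence the mean of $D$ given the marks is at most $2N^{-1}\sum_vX_{G,v}^2$, and $D$ is bounded in probability. Replacing $m$ by $m+D$ thus adds $o(1)$ to the bound in (iv) and a negligible term to \eqref{eq:identity}. Lemma \ref{lem:BP} is unaffected, since none of the first $k_n$ hits is rejected when they fall in distinct households. So Theorem \ref{thm:clt} holds in this case too.

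\section{Discussion}\label{sec:disc}

The proof shows that in a major outbreak $Z_{n,h}-Nz$ equals the i.i.d.\ sum $\sum_{i=1}^n\xi_i$ up to an error of smaller order than $\sqrt N$ in probability. Asymptotic normality is needed only at the single deterministic time $\tau$. At all other times the moment bounds \eqref{eq:moments} are enough. The variance bound there is proportional to the length of the time interval, and this is what lets it control both the start of the epidemic and the neighbourhood of $\tau$. The moment assumption cannot be weakened further in the theorem as stated, since $\sigma_G^2$ appears in \eqref{eq:sigma}.

The argument bypasses the Gaussian process limit for $(R_\bullet,G_\bullet,Y_\bullet)$ obtained in \cite{BBN}, and does not reprove it. That paper also studies how $\rho$ and $z$ change with the household size and when local contacts are turned into global ones. Those results concern the limiting quantities, have separate proofs, and are not considered here.

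\end{document}
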